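\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RM}{\mathrm{RM}}

\begin{document}

\title{Constant-Rate Reed--Muller Codes on Integer Grids\\ Are Not Locally Testable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rubinfeld and Sudan (SICOMP 1996) showed that polynomials of low total degree are locally testable on the whole space $\F_q^m$. For fixed $m$, such polynomials give codes of constant rate and distance on every grid $U^m$. Kopparty, Kumar and Sha (STOC 2025) obtained rate close to $1$ by keeping only a simplex inside the grid (CAP codes). The axis-parallel test fails for these codes, but other tests had not been ruled out.

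We prove that, for every fixed $m$, testing the constant-rate code on the integer grid or the integer simplex takes $\Omega(n)$ queries, where $n$ is the blocklength. The bound holds for adaptive testers with two-sided error, in characteristic zero and in very large characteristic. Its main ingredient is an interpolation theorem for sets of integer points with no large collinear subset.

We also show that:
\begin{itemize}
\item bivariate CAP codes of rate close to $1$ need $\Omega(n)$ queries over \emph{every} field and for every $U$;
\item if $U$ is a geometric progression, then $O(n^{1/m})$ queries suffice at a constant rate;
\item on an integer grid of side about $d^{1+1/k}$, where $k\ge2$, degree $d$ is testable with $O(d^k)$ queries.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A code is locally testable if a randomized algorithm can tell codewords from words far from the code while reading only a small part of its input. The standard example is the Reed--Muller code, which consists of the polynomials of total degree at most $d$, evaluated on all of $\F_q^m$. It is tested by restricting the input to a random line \cite{RS96}.

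The distance of this code does not depend on using the whole space. Let $U$ be any set of $L$ field elements, and fix $m$ and the ratio $d/L<1$. Evaluation on $U^m$ gives a code of blocklength $n=L^m$ with constant rate and constant relative distance, and this code can be decoded efficiently \cite{KK17}. Kopparty, Kumar and Sha \cite{KKS25} raised the rate to nearly $1$ in two ways. Their CAP codes use a simplex inside $U^m$, the basic example being the integer simplex. Their GAP codes use the vertices of a hyperplane arrangement. They proved that GAP codes are testable with $O(n^{2/m})$ queries.

Less is known about testing on grids. A bound on the \emph{individual} degrees defines a tensor product code, which is testable on every grid with $O(L^2)$ queries by the results of Ben-Sasson and Sudan \cite{BS06} and Viderman \cite{Vid15}. For total degree, Bafna, Srinivasan and Sudan \cite{BSS20} gave a tester on the Boolean cube. Amireddy, Srinivasan and Sudan \cite{ASS23} gave one on every $U^m$, with $(Ld)^{O(L^3d)}$ queries. They also proved an $\Omega(\log m)$ lower bound for certain products of $m$ different sets. These results on total degree concern constant $L$ and growing $m$, and give no information when $m$ is fixed.

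This leaves open the range in which the codes are asymptotically good. Kopparty, Kumar and Sha remark that Reed--Muller codes on proper product sets are not locally testable, and explain that axis-parallel lines see only individual degrees \cite[Section 1.1.3]{KKS25}. That argument excludes one test. An integer grid also has lines in many other directions, and curves and surfaces of every degree, and any of these might carry short parity checks. To our knowledge, the best lower bound for these codes was the trivial $d+2=\Theta(n^{1/m})$, and no sublinear tester was known.

We ask whether total degree can be tested with $o(n)$ queries on the integer grid or simplex at constant rate. The answer is no. We construct a polynomial of degree $d+1$ that agrees with a polynomial of degree at most $d$ on \emph{every} set of $cn$ grid points, for a constant $c>0$. The proof has to use the arithmetic of the grid: we show that a code with the same parameters on a geometric progression is testable with $O(n^{1/m})$ queries. So the remark above holds for integer grids in the strongest sense, but it does not hold for every product set.

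The lower bound for general $m$ needs characteristic zero or a very large prime. For $m=2$ we prove it for high-rate CAP codes over all fields. We do not settle the other cases in small characteristic.

Several ideas in the proof are borrowed. Finding a component that survives in a descending chain of varieties is the method of zero estimates \cite{Phi86}; see also \cite{Wal20}. Sorting integer points by residue class comes from the determinant method \cite{BP89,HB02}. The bounds on Hilbert functions are due to Chardin \cite{Cha89} and to Chardin and Philippon \cite{CP99}.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} defines the codes and the testers, and Section~\ref{sec:results} presents the results. Section~\ref{sec:proof} proves the main theorem. The bivariate theorem and the auxiliary claims are proved in Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

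We write $[L]=\{0,1,\dots,L-1\}$. The field $\F$ may be infinite. A \emph{code} on a finite set $X$ is a subspace $C\subseteq\F^X$, and its blocklength is $n=|X|$. We write $C|_Q$ for its restriction to $Q\subseteq X$, and $\delta(w,C)$ for the relative Hamming distance from a word $w$ to $C$. A \emph{parity check} of $C$ is a vector $\lambda\in\F^X$ orthogonal to $C$. Its weight is the size of its support.

\subsection{Polynomial codes on grids and simplices}

Degree means total degree. Let $\cP_d$ be the space of polynomials of degree at most $d$ in $m$ variables. The \emph{leading form} of a nonzero polynomial is its homogeneous part of highest degree. For a finite $X\subseteq\F^m$ put $\RM(X,d)=\cP_d|_X$.

Let $U=\{u_0,\dots,u_{L-1}\}$ be an ordered set of $L$ field elements. We consider the grid $U^m$ and the simplex
\[
\Lambda_m(U)=\{(u_{i_1},\dots,u_{i_m}) : i_1+\dots+i_m<L\}.
\]
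We call $\RM(\Lambda_m(U),d)$ a CAP code. For $d<L$ its rate is at least $(d/L)^m$.

\begin{fact}\label{fact:distance}
A nonzero polynomial of degree $D<L$ is nonzero on at least a $1-D/L$ fraction of $U^m$ (Schwartz--Zippel), and on at least a $(1-D/L)^m$ fraction of $\Lambda_m(U)$ \cite{KKS25}.
\end{fact}

\subsection{Testers and locally consistent words}

\begin{definition}[Tester]
A \emph{$(q,\delta)$-tester} for $C$ is a randomized algorithm that makes at most $q$ queries, possibly adaptively, to a word $w$. It accepts with probability at least $2/3$ if $w\in C$, and with probability at most $1/3$ if $\delta(w,C)\ge\delta$.
\end{definition}

\begin{definition}[Consistent word]
A word $f$ is \emph{$q$-consistent} with $C$ if $f|_Q\in C|_Q$ for every $Q\subseteq X$ with $|Q|\le q$. Equivalently, $f$ is orthogonal to every parity check of weight at most $q$.
\end{definition}

The next claim is a version of the standard argument for linear properties \cite{BHR05}. Section~\ref{sec:aux} gives a proof that covers infinite fields.

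\begin{claim}\label{clm:notester}
If $f$ is $q$-consistent with $C$ and $\delta(f,C)\ge\delta$, then $C$ has no $(q,\delta)$-tester.
\end{claim}

\section{Main Results}\label{sec:results}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $m$ there is a constant $B=B(m)$ with the following property. Let $1\le d\le L-2$, and let $\F$ have characteristic zero or characteristic greater than $L^{(m+d)L^m}$. Then some polynomial of degree exactly $d+1$ is $q$-consistent with $\RM([L]^m,d)$, where
\[
q=\Bigl(\frac{d}{2L}\Bigr)^{B}L^m .
\]
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The polynomial is an explicit product of linear forms. It remains $q$-consistent on every subset of the grid, so the theorem also applies to the simplex.

\begin{corollary}\label{cor:main}
Let $\epsilon>0$ and $\epsilon L\le d\le(1-\epsilon)L-1$, and let $\F$ be as in Theorem~\ref{thm:main}. Every $(q,\epsilon)$-tester for $\RM([L]^m,d)$, and every $(q,\epsilon^m)$-tester for the CAP code $\RM(\Lambda_m([L]),d)$, has
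\[
q>(\epsilon/2)^{B}\,n,
\]
where $n$ is the blocklength.
\end{corollary}
\begin{proof}
Let $f$ be the polynomial of Theorem~\ref{thm:main}. For every $g\in\cP_d$, the difference $f-g$ has degree $d+1\le(1-\epsilon)L$. By Fact~\ref{fact:distance}, $f$ has distance at least $\epsilon$ from the first code and at least $\epsilon^m$ from the second. Apply Claim~\ref{clm:notester} and use $n\le L^m$.
\end{proof}

In the same way, if $L=d^{1+o(1)}$ and $L\ge2d+2$, then testing on $[L]^m$ at distance $1/2$ takes $n^{1-o(1)}$ queries.

\subsection{Bivariate CAP codes over every field}

In two variables and at high rate, the shape of the simplex is enough to prevent testing. No assumption on the field or on $U$ is needed.

\begin{theorem}\label{thm:triangle}
Let $\F$ be any field and let $U\subseteq\F$ be any ordered set of size $L$. Let $e$ be an integer with $2\le e\le L/200$, and put $d=L-e$ and $C=\RM(\Lambda_2(U),d)$. There is a nonzero polynomial $G$ of degree at most $51e$ that vanishes on the support of every parity check of $C$ of weight at most $e^2/2$. Consequently, $C$ has no $\bigl(q,(e/2L)^2\bigr)$-tester with $q\le e^2/2$.
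\end{theorem}

The proof appears in Section~\ref{sec:aux}. For $e=\epsilon L$ the lower bound is $\Omega(\epsilon^2n)$. Moreover, $G$ has at most $51eL$ zeros in $U^2$. So all but an $O(\epsilon)$ fraction of the coordinates belong to no parity check of weight at most $\epsilon^2L^2/2$.

\subsection{Grids on which total degree is testable}

The lower bound fails if the arithmetic progression is replaced by a geometric one. It also fails if the side of the grid is polynomially larger than the degree and $m$ is large enough.

\begin{theorem}\label{thm:upper}
Fix $m\ge2$, $k\ge1$ and $\delta>0$, and let $d\ge1$.
\begin{enumerate}
\item[(a)] Suppose $U=\{1,\gamma,\dots,\gamma^{L-1}\}$ consists of $L\ge4md$ distinct elements of a field. Then $\RM(U^m,d)$ has an $(O(L),\delta)$-tester.
\item[(b)] Suppose $L\ge4mkd\lceil(2md)^{1/k}\rceil$, and the characteristic is zero or at least $L$. Then $\RM([L]^m,d)$ has an $(O(L+d^k),\delta)$-tester.
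\end{enumerate}
\end{theorem}

For example, take $L=4md$ and $\F=\Q$. Testing degree $d$ at distance $1/(4m)$ takes $\Theta(L)$ queries on $\{1,2,4,\dots,2^{L-1}\}^m$, and $\Theta(L^m)$ queries on $\{0,1,\dots,L-1\}^m$.

As in \cite{ASS23}, the tester first checks closeness to a larger code and then checks the total degree. For the first stage we use the following claim, which Section~\ref{sec:aux} derives from \cite{Vid15}.

\begin{claim}\label{clm:lines}
Let $|U|\ge2d$ and $m\ge2$. Suppose $w:U^m\to\F$ has distance at least $\eta$ from every polynomial with individual degrees at most $d$. Then the restriction of $w$ to a random axis-parallel line has degree greater than $d$ with probability $\Omega_m(\eta)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In case (b) let $U=[L]$, and in case (a) let $k=1$. Put $h=\lfloor L/2\rfloor$, so that $h\ge L/3$ and $h\ge2md$. We define a set $S$ of $2md$ field elements and a random affine map $\phi:\F^k\to\F^m$ with $\phi(S^k)\subseteq U^m$.
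\begin{itemize}
\item In case (a), let $S=\{\gamma^j:j\in[2md]\}$. Choose $v$ uniformly from $\{\gamma^j:j\in[h]\}^m$, and put $\phi(s)=sv$.
\item In case (b), let $S=[2md]$ and $b=\lceil(2md)^{1/k}\rceil$. Choose $v\in[2md]^m$ and $y\in[h]^m$ uniformly and independently. Expand $v=\sum_{j\in[k]}b^jv^{(j)}$ with $v^{(j)}\in[b]^m$, and put $\phi(s)=y+\sum_{j\in[k]}s_jv^{(j)}$. On $S^k$ its coordinates are less than $h+2mdkb\le L$.
\end{itemize}
One round of the tester checks that $w$ has degree at most $d$ on a random axis-parallel line, and that $w\circ\phi\in\RM(S^k,d)$. Codewords always pass. It suffices to show that a word $w$ at distance at least $\delta$ from the code fails a round with constant probability.

Put $\eta=\min\{\delta,3^{-m}/8\}$. By Claim~\ref{clm:lines} we may assume that $w$ has distance less than $\eta$ from a polynomial $g$ with individual degrees at most $d$. Since $g$ is not a codeword, its degree $D$ satisfies $d<D\le md$. Let $g_D$ be its leading form.

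By Fact~\ref{fact:distance}, $g_D(v)\ne0$ with probability at least $1/2$. In that event $g\circ\phi$ has degree $D$, because its part of degree $D$ takes the value $g_D(v)$ at $s=1$ in case (a), and at $s=(b^j)_j$ in case (b). Then $g\circ\phi$ has distance at least $1/2$ from $\RM(S^k,d)$.

For each $s\in S^k$, the point $\phi(s)$ takes any given value with probability at most $h^{-m}$. So the expected distance between $w\circ\phi$ and $g\circ\phi$ is at most $3^m\eta\le1/8$. By Markov's inequality, this distance is below $1/2$ with probability at least $3/4$. Hence the round rejects with probability at least $1/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We show that lines with many points are the only obstacle to low-degree interpolation on a set of integer points. Such lines have few possible directions, and we handle each direction by induction on $m$.

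\subsection{Varieties and Hilbert functions}\label{sec:varieties}

In this section varieties are closed subsets of $\C^m$. A \emph{component} is an irreducible component. The degree of a variety is the sum of the degrees of its components. We write $\dim_xV$ for the largest dimension of a component of $V$ through $x$. For an integer $e\ge1$, an \emph{$e$-variety} is the common zero set of a family of polynomials of degree at most $e$.

The Hilbert function of $Y\subseteq\C^m$ is $H_Y(e)=\dim\cP_e|_Y$. A finite set $Q$ is \emph{$e$-independent} if $H_Q(e)=|Q|$, that is, if every function on $Q$ is interpolated in degree $e$. For $Q\subseteq\Z^m$ this means the same over $\Q$ as over $\C$.

\begin{fact}[B\'ezout inequality, see \cite{Hei83}]\label{fact:bezout}
Let $W$ be irreducible of dimension $k$, and let $g\in\cP_e$ not vanish identically on $W$. Then $W\cap\{g=0\}$ is empty or has pure dimension $k-1$, and its degree is at most $e\deg W$. Consequently, a variety of pure dimension $k$ and degree $\Delta$ has at most $\Delta N^k$ points in a product of $m$ sets of size at most $N$.
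\end{fact}

The second statement follows from the first by induction on $k$: slice each component along a coordinate that is not constant on it.

\begin{fact}[\cite{Cha89}]\label{fact:chardin}
If $W$ is irreducible of dimension $k$, then $H_W(e)\le\deg W\cdot\binom{e+k}{k}$ for every $e\ge1$.
\end{fact}

The next two claims are known in substance \cite{CP99}. We prove them in Section~\ref{sec:aux} in the form needed here.

\begin{claim}\label{clm:separate}
The following hold over every algebraically closed field.
\begin{enumerate}
\item[(a)] Let $a$ be an isolated common zero of $m$ polynomials in $m$ variables, of degrees at most $e_1,\dots,e_m\ge1$. Some polynomial of degree at most $\sum_i(e_i-1)$ is nonzero at $a$ and vanishes at all other common zeros.
\item[(b)] Let $a$ be an isolated point of an $e$-variety $V$. Some polynomial of degree at most $me$ is nonzero at $a$ and vanishes on $V\setminus\{a\}$.
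\end{enumerate}
\end{claim}

\begin{claim}\label{clm:hilbert}
Let $V$ be an $e$-variety.
\begin{enumerate}
\item[(a)] If $Y$ is a union of $k$-dimensional components of $V$, then $H_Y(me+s)\ge\deg Y\cdot\binom{s+k}{k}$ for every integer $s\ge0$.
\item[(b)] If $W\ne W'$ are components of $V$ with the same dimension and degree, then some polynomial of degree at most $3m^2e$ vanishes on $W$ but not identically on $W'$.
\end{enumerate}
\end{claim}

\subsection{From interpolation to the lower bound}

\begin{lemma}[Main Lemma]\label{lem:main}
For every $m$ there is an integer $A=A(m)\ge1$ such that the following holds for all $L\ge1$ and all real $M\ge2$. If $Q\subseteq[L]^m$ has at most $L/M^A$ points on every line, then $Q$ is $\lfloor L/M\rfloor$-independent.
\end{lemma}

We prove Lemma~\ref{lem:main} in Section~\ref{sec:mainlemma}. By counting coefficients, every sparse subset of the grid lies on a hypersurface of low degree. The lemma lets us choose the leading form of that hypersurface \emph{before seeing the subset}.

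\begin{corollary}\label{cor:form}
For every $m$ there is $B=B(m)$ such that the following holds for all $L\ge1$ and all real $M\ge2$. There is a product $F$ of at most $L/M$ nonzero integer linear forms such that, for every $Q\subseteq[L]^m$ with $|Q|\le L^m/M^B$, some rational polynomial with leading form $F$ vanishes on $Q$.
\end{corollary}
\begin{proof}
We use induction on $m$. Translations preserve leading forms, so the statement for $[L]^m$ gives the same statement for its translates, with the same $F$.

For $m=1$ take $B=1$ and $F=x^a$, where $a=\lfloor L/M\rfloor$. The required polynomial is $x^{a-|Q|}\prod_{z\in Q}(x-z)$.

For $m\ge2$ put
\[
R=\lceil4M\rceil^{A(m)},\qquad J=(4R)^m,\qquad L'=4RL,\qquad M'=8RJM.
\]
Since $M\ge2$, both $R$ and $M'$ are bounded by powers of $M$ whose exponents depend only on $m$. So we can choose $B=B(m)$ such that $M^B\ge R^m$ and $M^B\ge(M')^{B(m-1)}$ for all $M\ge2$. If $L<R$, then $Q$ must be empty and $F=1$ works. Assume that $L\ge R$.

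Let $\mathcal U$ be the set of nonzero $u\in\Z^m$ with $\|u\|_\infty<2R$. Then $|\mathcal U|\le J$. For $u\in\mathcal U$ choose $j$ with $u_j\ne0$, and define
\[
\pi_u:\Q^m\to\Q^{m-1},\qquad\pi_u(x)=(u_jx_i-u_ix_j)_{i\ne j}.
\]
This map is onto and has kernel $\Q u$. It sends $[L]^m$ into a translate of $[L']^{m-1}$. Let $F'$ be the form given by the induction hypothesis for $L'$ and $M'$. Put $a=\lfloor L/(4M)\rfloor$ and
\[
F=x_1^{a+1}\prod_{u\in\mathcal U}F'\circ\pi_u .
\]
We have $L'/M'=L/(2JM)$ and $L\ge4M$. Hence $\deg F\le L/(4M)+1+L/(2M)\le L/M$.

Now let $Q$ be given. Call a line \emph{heavy} if it contains more than $L/R$ points of $Q$. A heavy line contains $N\ge2$ such points, and its primitive integer direction $u$ satisfies $(N-1)\|u\|_\infty<L$. Since $N-1\ge N/2>L/(2R)$, we get $u\in\mathcal U$.

Heavy lines with a given direction $u$ are disjoint, so their number is at most
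\[
\frac{|Q|R}{L}\le\frac{RL^{m-1}}{M^B}\le\frac{(L')^{m-1}}{(M')^{B(m-1)}}.
\]
The map $\pi_u$ sends each of them to a point. By induction, some $G_u$ with leading form $F'$ vanishes at all these points. So $G_u\circ\pi_u$ vanishes on these lines and has leading form $F'\circ\pi_u$.

Let $Q_0$ consist of the points of $Q$ that lie on no heavy line. Every line contains at most $L/R\le L/(4M)^{A(m)}$ points of $Q_0$. By Lemma~\ref{lem:main}, some rational $g\in\cP_a$ agrees with $x_1^{a+1}$ on $Q_0$. The polynomial $(x_1^{a+1}-g)\prod_{u\in\mathcal U}G_u\circ\pi_u$ vanishes on $Q$ and has leading form $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:form} with $M=2L/d$, and rescale $F$ so that its coefficients are integers with no common factor. Put $b=d+1-\deg F\ge0$ and $f=x_1^bF$. This is a nonzero form of degree $d+1$ over every field.

Let $Q\subseteq[L]^m$ have size at most $q=L^m/M^B$. Choose $G$ with leading form $F$ that vanishes on $Q$. Then $f-x_1^bG$ has degree at most $d$ and agrees with $f$ on $Q$. This proves the theorem in characteristic zero.

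For positive characteristic, regard $g|_Q=f|_Q$ as an integer linear system in the coefficients of $g\in\cP_d$. It has at most $L^m$ rows, its matrix has entries in $[0,L^d]$, and it has a rational solution. By Cramer's rule, it has a solution whose common denominator is a nonzero minor of the matrix. That minor has absolute value at most $(L^m)!\,L^{dL^m}\le L^{(m+d)L^m}$. So the solution can be reduced modulo every larger prime.
\end{proof}

\subsubsection{Proof of Main Lemma \ref{lem:main}}\label{sec:mainlemma}

We need to improve the bound $\deg W\cdot L^k$ of Fact~\ref{fact:bezout} while keeping it linear in $\deg W$. The next proposition does this. Its proof appears in Section~\ref{sec:count}.

\begin{proposition}\label{prop:count}
Let $V$ be an $e$-variety, and let $W$ be a component of dimension $k\ge1$. Let $S\subseteq W\cap[L]^m$ have at most $r$ points on every line, and suppose that $\dim_xV=k$ for all $x\in S$. Then, for every prime $p\le L$,
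\[
|S|\le\deg W\cdot\Bigl((mp)^k+(3L/p)^m\,(3m^2e+r)\,L^{k-1}\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of Main Lemma~\ref{lem:main}]
Put $K_1=(2m)^m+4m^23^m$ and $K_2=4^mm!$. Fix an integer $\kappa\ge3m+1$ with $2^\kappa>m^2K_1K_2$, and let $A=\kappa^{m+1}$. We may assume that $Q$ is nonempty, which forces $L\ge M^A$. For $0\le j\le m$ define
\[
T_j=M^{\kappa^{m+1-j}},\qquad e_j=\lfloor L/T_j\rfloor\ge1 .
\]
Let $V_j$ be the common zero set of all polynomials in $\cP_{e_j}$ that vanish on $Q$. Then
\[
V_0\supseteq V_1\supseteq\dots\supseteq V_m\supseteq Q.
\]

We will show that some $x\in Q$ is an isolated point of $V_m$. Claim~\ref{clm:separate}(b) then gives a polynomial of degree at most $me_m\le L/M$ that is nonzero at $x$ and zero on $Q\setminus\{x\}$. The set $Q\setminus\{x\}$ also satisfies the hypothesis of the lemma, so induction on $|Q|$ finishes the proof.

Suppose that no point of $Q$ is isolated in $V_m$. For each $x\in Q$, the $m+1$ numbers $\dim_xV_j$ are nonincreasing and lie in $\{1,\dots,m\}$. So two consecutive ones are equal, and $Q$ is covered by the $m^2$ sets
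\[
Q_{j,k}=\{x\in Q:\dim_xV_j=\dim_xV_{j+1}=k\},\qquad0\le j<m,\quad1\le k\le m.
\]
We get a contradiction by proving that $|Q_{j,k}|<|Q|/m^2$.

Fix $j$ and $k$, and write $T=T_{j+1}$. Then $T\ge2^\kappa$ and $T^\kappa=T_j\le L$. Let $Y$ be the union of the $k$-dimensional components of $V_j$ that are contained in $V_{j+1}$. If $x\in Q_{j,k}$, then a $k$-dimensional component of $V_{j+1}$ through $x$ is also a component of $V_j$. Thus $Q_{j,k}\subseteq Y$.

First we bound $|Q|$ from below. Every polynomial in $\cP_{e_{j+1}}$ that vanishes on $Q$ vanishes on $Y$. Therefore $|Q|\ge H_Q(e_{j+1})\ge H_Y(e_{j+1})$. Also,
\[
s:=e_{j+1}-me_j\ge\frac{L}{2T}-\frac{mL}{T^\kappa}\ge\frac{L}{4T}.
\]
Claim~\ref{clm:hilbert}(a), applied to $V_j$, gives
\begin{equation}\label{eq:lower}
|Q|\ge\deg Y\cdot\frac{s^k}{k!}\ge\frac{\deg Y}{K_2}\Bigl(\frac LT\Bigr)^k .
\end{equation}

Next we bound $|Q_{j,k}|$ from above. By Bertrand's postulate there is a prime $p$ with $L/T^2\le p\le2L/T^2$. Apply Proposition~\ref{prop:count} to each component $W$ of $Y$, with $V=V_j$, $S=Q_{j,k}\cap W$ and $r=L/M^A$. Both $e_j$ and $r$ are at most $L/T^\kappa$. Summing over $W$, we get
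\begin{equation}\label{eq:upper}
|Q_{j,k}|\le\deg Y\cdot L^k\bigl((2m)^kT^{-2k}+4m^23^m\,T^{2m-\kappa}\bigr)
\le\frac{K_1\deg Y}{T}\Bigl(\frac LT\Bigr)^k .
\end{equation}
The last step uses $1\le k\le m$ and $\kappa\ge3m+1$. By \eqref{eq:lower} and \eqref{eq:upper}, $|Q_{j,k}|\le K_1K_2|Q|/T<|Q|/m^2$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:count}}\label{sec:count}

The points of $S$ occupy few residue classes modulo $p$. Two points in the same class give a point where $W$ meets one of its translates, and such points are few unless $W$ is a cylinder.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Put $\Delta=\deg W$ and $\rho=L/p\ge1$. Let $\mathcal V$ be the set of nonzero $v\in\Z^m$ with $\|v\|_\infty\le\rho$. Then $|\mathcal V|\le(3\rho)^m$. We may assume that $S$ is nonempty.

\emph{Case 1: $W+pv=W$ for some $v\in\mathcal V$.} For $x\in W$, the line $x+\C v$ meets $W$ in infinitely many points, so it lies in $W$. The set $S$ meets at least $|S|/r$ of these parallel lines. On each of them choose $x\in S$, and take the $L$ points $x+tv$ with $t\in[L]$. All these points lie in $W$, and in one integer box with at most $3\rho L$ points on a side. Fact~\ref{fact:bezout} gives $L|S|/r\le\Delta(3\rho L)^k$. Hence $|S|\le\Delta(3\rho)^m\,rL^{k-1}$.

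\emph{Case 2: $W+pv\ne W$ for all $v\in\mathcal V$.} Let $S_0\subseteq S$ contain one point from each residue class modulo $p$ that meets $S$. Consider the integer matrix that evaluates the monomials of degree at most $m(p-1)$ at the points of $S_0$. Every function $\F_p^m\to\F_p$ is a polynomial of at most that degree, so the matrix has rank $|S_0|$ modulo $p$. It therefore has rank $|S_0|$ over $\C$. By Fact~\ref{fact:chardin},
\[
|S_0|\le H_W(m(p-1))\le\Delta\binom{m(p-1)+k}{k}\le\Delta(mp)^k .
\]

Every point of $S\setminus S_0$ has the form $x+pv$ with $x\in S_0$ and $v\in\mathcal V$. So it lies in $S\cap(W+pv)$. Fix $v\in\mathcal V$ such that $W'=W+pv$ meets $S$. We claim that some polynomial $g$ of degree at most $3m^2e$ vanishes on $W$ but not identically on $W'$.
\begin{itemize}
\item If $W'\not\subseteq V$, then one of the polynomials defining $V$ has this property.
\item If $W'\subseteq V$, then $W'$ is a component of $V$, because it has dimension $k$ and contains a point $x$ with $\dim_xV=k$. It has the same degree as $W$, so Claim~\ref{clm:hilbert}(b) applies.
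\end{itemize}
Now $S\cap W'\subseteq W'\cap\{g=0\}$. By Fact~\ref{fact:bezout}, this variety has at most $3m^2e\Delta L^{k-1}$ points in $[L]^m$. Summing over $v$ gives
\[
|S|\le\Delta(mp)^k+(3\rho)^m\cdot3m^2e\,\Delta L^{k-1}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:triangle} and the Auxiliary Claims}\label{sec:aux}

We begin with the bivariate theorem. Its first step, that light parity checks lie on curves with many points, is a Cayley--Bacharach argument of a familiar kind \cite{EP90,EGH96}. The second step shows that a triangle has room for few such curves.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Write $\Lambda=\Lambda_2(U)$. Call an irreducible $g\in\F[x,y]$ of degree $a\le e$ \emph{rich} if it has at least $a(L-5e)$ zeros in $\Lambda$. We identify polynomials that differ by a nonzero scalar factor.

\emph{Step 1: every point in the support of a parity check of weight at most $e^2/2$ is a zero of a rich polynomial.} Suppose that a point $z$ in the support of such a check $\lambda$ is not. Since $\dim\cP_e>e^2/2$, a nonzero squarefree polynomial of degree at most $e$ vanishes on the support of $\lambda$. Write it as $g'g''$, where $g'$ is the product of its rich factors and $g''=g_1\cdots g_\ell$ is the product of its other irreducible factors. The pointwise product $\lambda'=g'\lambda$ is nonzero at $z$ and orthogonal to $\cP_{d-e}$, and $g''$ vanishes on its support.

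Put $s=L-4e$. If $g_i$ has degree $a$, then
\[
\dim\bigl(\cP_s/g_i\cP_{s-a}\bigr)=\frac{a(2s-a+3)}2\ge a(L-5e).
\]
This exceeds the number of zeros of $g_i$ in $\Lambda$. So some $h_i\in\cP_s$ vanishes at those zeros and is not divisible by $g_i$. The polynomial $h=\sum_ih_i\,g''/g_i$ has degree at most $s+e$, vanishes on the support of $\lambda'$, and is divisible by no $g_i$.

Thus $g''$ and $h$ have finitely many common zeros over the algebraic closure of $\F$. Over that field, Claim~\ref{clm:separate}(a) gives a polynomial of degree at most $s+2e-2<d-e$ that is nonzero at $z$ and zero on the rest of the support of $\lambda'$. It is not orthogonal to $\lambda'$, a contradiction.

\emph{Step 2: the degrees of the rich polynomials sum to at most $51e$.} The line $x=u_i$ contains $L-i$ points of $\Lambda$, and likewise for $y=u_i$. So at most $2(5e+1)\le11e$ axis-parallel lines are rich.

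Let $g$ be any other rich polynomial, of degree $a$. It has at most $a$ zeros on each axis-parallel line. Choose $a(L-5e)$ of its zeros $(u_i,u_j)\in\Lambda$. Each value of $i$ occurs at most $a$ times, so the average of $i$ is at least $(L-5e-1)/2$. The same holds for $j$. Hence the nonnegative quantity $L-1-i-j$ has average at most $5e$. By Markov's inequality, $g$ has at least $a(L-5e)/2\ge0.48aL$ zeros in the strip
\[
\{(u_i,u_j)\in\Lambda:L-1-i-j<10e\}.
\]
This strip has at most $10eL$ points.

Suppose that the degrees of these other rich polynomials sum to at least $40e$. Choose some of them with total degree $E$, where $40e\le E\le41e$. Two of them, of degrees $a$ and $a'$, have at most $aa'$ common zeros by B\'ezout's theorem. Since $E\le0.21L$, the number of points of the strip that they cover is at least
\[
0.48EL-E^2/2\ge0.37EL>10eL .
\]
This contradiction completes Step 2.

Let $G$ be the product of all rich polynomials. It has the stated property. The polynomial $f=x^{d+1-\deg G}G$ has degree $d+1$ and is orthogonal to every parity check of weight at most $e^2/2$. By Fact~\ref{fact:distance}, $\delta(f,C)\ge((e-1)/L)^2\ge(e/2L)^2$. Apply Claim~\ref{clm:notester}.
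\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:notester}]
For each $Q$ of size at most $q$, fix $g_Q\in C$ with $g_Q|_Q=f|_Q$. Let $c=\sum_Qa_Qg_Q$, where the $a_Q$ are independent uniform integers in $[N]$. Then $c\in C$ and $\delta(c+f,C)\ge\delta$. Since $(c+f)|_Q=(c+g_Q)|_Q$, the distributions of $c|_Q$ and $(c+f)|_Q$ are within $1/N$ in total variation.

Consider the event that a tester queries exactly the set $Q$ and accepts. It depends only on the coins and on the restriction of the input to $Q$. Summing over $Q$, the acceptance probabilities on $c$ and on $c+f$ differ by at most $2^n/N$. This is less than $1/3$ for large $N$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:lines}]
We use the main theorem of \cite{Vid15}. Let $C\subseteq\F^L$ be a code of relative distance $\delta_0$, and let $m\ge3$. The theorem says that the restriction of any word $w$ to a random axis-parallel hyperplane has expected distance at least
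\[
\frac{\delta_0^m}{2m^2}\,\delta(w,C^{\otimes m})
\]
from $C^{\otimes(m-1)}$. It is stated for finite fields, but its proof does not use finiteness.

Take $C=\RM(U,d)$. Then $\delta_0\ge1/2$, and $C^{\otimes m}$ consists of the polynomials with individual degrees at most $d$. After $m-2$ applications of the theorem, the restriction of $w$ to a random axis-parallel plane has expected distance $\Omega_m(\eta)$ from $C\otimes C$.

In such a plane, let $\alpha$ and $\beta$ be the fractions of rows and of columns that are not in $C$. Deleting them leaves a matrix in the tensor product of two restrictions of $C$. That matrix extends to a word of $C\otimes C$. So the distance of the plane from $C\otimes C$ is at most $\alpha+\beta$, and the claim follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:separate}]
(a) Call the polynomials $f_1,\dots,f_m$, and write
\[
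f_i(y)-f_i(x)=\sum_jg_{ij}(x,y)(y_j-x_j),\qquad\deg g_{ij}\le e_i-1 .
\]
Put $D(x,y)=\det(g_{ij}(x,y))$. Let $\mathcal A$ be the local ring at $a$, in the variables $y$, modulo $f_1(y),\dots,f_m(y)$. We use Wiebe's lemma \cite{Wie69}: if $a$ is an isolated common zero and $f_i=\sum_jc_{ij}(y_j-a_j)$, then $\det(c_{ij})$ is nonzero in $\mathcal A$. Thus $D(a,y)\ne0$ in $\mathcal A$.

If $b\ne a$ is another common zero, Cramer's rule gives $D(b,y)(y_j-b_j)=0$ in $\mathcal A$ for every $j$. Some $y_j-b_j$ is a unit, so $D(b,y)=0$ in $\mathcal A$. Choose a linear functional $\theta$ on $\mathcal A$ with $\theta(D(a,y))\ne0$. The polynomial $x\mapsto\theta(D(x,y))$ is as required.

(b) Choose linear combinations $f_1,\dots,f_m$ of the polynomials defining $V$, one at a time. Suppose that $j<m$ and that every component of $\{f_1=\dots=f_j=0\}$ through $a$ has dimension $m-j$. None of these components lies in $V$, because $a$ is isolated in $V$. So a generic combination $f_{j+1}$ vanishes identically on none of them, and the dimension at $a$ drops by one. After $m$ steps, $a$ is an isolated common zero and part (a) applies.
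\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:hilbert}]
(a) Choose a generic linear map $\ell=(\ell_1,\dots,\ell_k):\C^m\to\C^k$, and put $\Pi_c=\ell^{-1}(c)$. The components of $V$ outside $Y$ meet $Y$ in dimension less than $k$. So, for all $c$ in a dense Zariski-open set, $Y\cap\Pi_c$ consists of $\deg Y$ points, each of them isolated in the $e$-variety $V\cap\Pi_c$. For such $c$, the set $Y\cap\Pi_c$ is $me$-independent by Claim~\ref{clm:separate}(b).

Let $I$ be the set of vectors $a\in\Z_{\ge0}^k$ with $a_1+\dots+a_k\le s$. Then $|I|=\binom{s+k}{k}$. Choose $c$ so that $c+a$ lies in the open set for every $a\in I$, and put
\[
N_a=\prod_{i=1}^k\ \prod_{0\le j<a_i}(\ell_i-c_i-j).
\]
For $b\in I$, the polynomial $N_a$ is constant on $\Pi_{c+b}$. The constant is nonzero if $b=a$, and it is zero unless $b\ge a$ coordinatewise.

For each $a$, multiply $N_a$ by $\deg Y$ polynomials in $\cP_{me}$ that are linearly independent on $Y\cap\Pi_{c+a}$. The products have degree at most $me+s$. Their values on $\bigcup_{b\in I}(Y\cap\Pi_{c+b})$ form a block triangular matrix with invertible diagonal blocks. So $H_Y(me+s)\ge|I|\deg Y$.

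(b) Let $k$ and $\Delta$ be the common dimension and degree. Put $s=2m^2e$ and $D=me+s\le3m^2e$. Then
\[
\binom{D+k}{k}\Big/\binom{s+k}{k}\le\Bigl(1+\frac1{2m}\Bigr)^m<2 .
\]
By part (a) and Fact~\ref{fact:chardin},
\[
H_{W\cup W'}(D)\ge2\Delta\binom{s+k}{k}>\Delta\binom{D+k}{k}\ge H_W(D).
\]
So some polynomial in $\cP_D$ vanishes on $W$ but not on all of $W\cup W'$.
\end{proof}

\end{document}
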